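\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\hu}{\hat u}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[A direct convergence proof for the finite volume method]
{Hyperbolic Conservation Laws on Manifolds.\\
A Direct Convergence Proof for\\ the Finite Volume Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Amorim, Ben-Artzi,
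and LeFloch that finite volume schemes with monotone numerical fluxes
converge on a Riemannian manifold. The error made in testing the entropy
inequality is absorbed by the convexity of the entropy, within each cell and
each time step. No a priori dissipation or weak BV estimate is therefore
needed. Strong convergence then follows from one mollification, which also
yields existence and uniqueness of the entropy solution.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{CL}
\del_t u+\dive\big(f(u,\cdot)\big)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
for a scalar unknown on a $d$-dimensional Riemannian manifold $(M,g)$. The
flux $f(\xi,\cdot)$ is a smooth vector field depending smoothly on
$\xi\in\RR$. We write $f_u$ for its derivative in $\xi$, and
$$
D(\xi,x):=(\dive f)(\xi,x)
$$
for its divergence at fixed $\xi$, which need not vanish. In expressions such
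as $D(u)$ or $\dive(\phi F)(u)$, the divergence is taken first and
$\xi=u(t,x)$ is substituted afterwards. A \emph{convex entropy pair} consists
of a convex function $U$ and the field $F(\xi,x)=\int^\xi U'f_u$. A
\emph{test function} is a non-negative $\phi\in C_c^\infty(\RR\times M)$. A
function $u$, bounded on $(0,T)\times M$ for each $T$, is an \emph{entropy
solution} if
\begin{equation}\label{ENT}
\int_0^\infty\!\!\int_M\Big(U(u)\,\del_t\phi+\dive(\phi F)(u)
-\phi\,U'(u)D(u)\Big)+\int_M U(u_0)\,\phi(0)\ge0
\end{equation}
for all smooth convex pairs and all test functions \cite{Kruzkov,BL}.
Integrals on $M$ refer to the Riemannian volume.

Amorim, Ben-Artzi, and LeFloch \cite[Theorem 5.1]{ABL} proved that the finite
volume method converges to this solution. Our objective is a simpler proof of
that theorem; the total variation estimates in \cite{ABL} are a separate
matter. Their argument extends that of Cockburn, Coquel, and LeFloch
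\cite{CCL}. It constructs numerical entropy fluxes, derives a global bound on
the entropy dissipation, uses this bound to control several error terms, and
finally invokes the version on manifolds \cite{BL} of DiPerna's uniqueness
theorem \cite{DiPerna}. An a priori bound of this type, often called a weak BV
estimate, also underlies the later proofs on manifolds \cite{LNO,GL} and the
Euclidean proofs in \cite{EGH,DV}. For flux-splitting schemes on Cartesian
grids, Cockburn and Gremaud \cite{CG} avoided it by a different method.

The proof below has three steps.
\begin{enumerate}
\item On each face, the numerical flux lies between the Godunov and
Lax--Friedrichs fluxes. This gives an entropy inequality for the face.
\item A test function varies by $O(h)$ across a cell of diameter $h$. But
for a strictly convex entropy the resulting error has the form
$Chs-\alpha s^2$, where $s$ is the distance between two states. It is thus at
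most $O(h^2)$ \emph{whatever the states are}. Adding up the time steps, of
length $\tau$, gives $O(h^2/\tau)$.
\item The weak limit $\rho$ of $\mathbf 1_{\{\xi<u^h\}}$ satisfies a linear
transport inequality. Mollifying it shows that $\rho(1-\rho)=0$, which means
strong convergence.
\end{enumerate}
The simplification comes from the second step, which we have not seen in this
setting. It replaces the dissipation estimate and the error analysis built on
it. The other ingredients are adapted from earlier work. The comparison of
fluxes goes back to Osher \cite{Osher} and Tadmor \cite{Tadmor}; see also
Makridakis and Perthame \cite{MP}. The splitting used to exploit it is the
one familiar from relaxation schemes \cite{JX}. Attaching intermediate states
to faces, and averaging the test function over $\del K$, are devices from
\cite{CCL,ABL}. The third step is Perthame's uniqueness argument
\cite{Perthame} for the kinetic formulation \cite{LPT}, which was extended to
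$x$-dependent fluxes in \cite{Dalibard} and to manifolds in \cite{GK}. We give
it in full, so that no result on conservation laws is assumed.

Section~\ref{FV} describes the scheme and states the theorem.
Section~\ref{PC} contains the proof.

\section{Finite volume method}\label{FV}

Let $M$ be complete and without boundary, for instance compact, and let
$u_0\in L^1(M)\cap L^\infty(M)$. We assume the growth condition
\begin{equation}\label{growth}
|D(\xi,x)|\le c(x)+C_2|\xi|,\qquad c\in L^\infty(M).
\end{equation}
The condition in \cite{ABL} is the case of a constant $c$.

Let $\mathcal T^h$ be a locally finite triangulation of $M$ into curved
polyhedra $K$ of diameter at most $h$. A face $e\in\del K$ has outward unit
normal $\nn_{e,K}$ and is shared with one other element $K_e$. We denote the
measures of $K$ and $e$ by $|K|$ and $|e|$, and put
$p_K=\sum_{e\in\del K}|e|$. As in \cite{ABL}, elements may degenerate, but
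faces bend at a bounded rate: for smooth vector fields $X$ and faces in a
compact set $\Omega$,
\begin{equation}\label{faces}
\osc_e\, g(X,\nn_{e,K})\le C_\Omega\,h\,\|X\|_{C^1(\Omega)}.
\end{equation}
The time step $\tau=\tau(h)$ satisfies
\begin{equation}\label{steps}
\tau\to0,\qquad h^2/\tau\to0\qquad\text{as }h\to0,
\end{equation}
and $t_n=n\tau$. The numerical fluxes $f_{e,K}:\RR^2\to\RR$ are locally
Lipschitz and have the following properties.
\begin{itemize}
\item \emph{Consistency:}
$f_{e,K}(\xi,\xi)=a_{e,K}(\xi):=|e|^{-1}\int_e g(f(\xi,\cdot),\nn_{e,K})$.
\item \emph{Conservation:} $f_{e,K}(u,v)=-f_{e,K_e}(v,u)$.
\item \emph{Monotonicity:} $f_{e,K}(u,v)$ is non-decreasing in $u$ and
non-increasing in $v$.
\end{itemize}
With $\Lip(f)=\sup|f_u|_g$, the \emph{CFL condition} is that, for every $K$,
\begin{equation}\label{CFL}
\tau p_K\Lambda\le|K|,\qquad
\Lambda:=\max\Big(\Lip(f),\ \sup_{e,K'}\sup_{u\ne v}
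\Big|\frac{f_{e,K'}(u,v)-f_{e,K'}(v,v)}{u-v}\Big|\Big).
\end{equation}
The constant $\Lambda$ may depend on $h$. The scheme is
\begin{equation}\label{scheme}
u_K^{n+1}=u_K^n-\frac{\tau}{|K|}\sum_{e\in\del K}|e|\,
f_{e,K}(u_K^n,u_{K_e}^n),\qquad u_K^0=\frac1{|K|}\int_Ku_0,
\end{equation}
and $u^h=u_K^n$ on $[t_n,t_{n+1})\times K$.

\begin{theorem}\label{main}
Under the above assumptions, the problem \eqref{CL} has a unique entropy
solution $u$, and $u^h\to u$ in $L^1_\loc([0,\infty)\times M)$. In
particular, every sequence $h\to0$ has a subsequence along which $u^h\to u$
almost everywhere. Moreover,
\begin{equation}\label{bounds}
\|u^h(t)\|_{L^p}\le\big(\|u_0\|_{L^p}+t\,\|c\|_{L^p}\big)\,e^{C_2t},
\qquad p=1,\infty,
\end{equation}
and $u$ obeys the same bounds. Thus $u^h$ is uniformly bounded in
$L^\infty(0,T;L^1\cap L^\infty)$ for every $T$ whenever $c\in L^1(M)$, and in
particular whenever $M$ has finite volume.
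\end{theorem}

\begin{remark}
This is \cite[Theorem 5.1]{ABL}, with the following points made explicit.

1. The proof in \cite{ABL} uses that $M$ has finite volume and relies on
\cite{BL}, where $M$ is compact. We only need completeness, without which
uniqueness already fails on an interval. Property \eqref{faces} is used
tacitly in \cite{ABL}, after formula (6.31). It is automatic for geodesic
edges when $d=2$, since the normal is then parallel along the edge.

2. If $f_u=0$, then $u=u_0-tD$. Hence the bounds cannot be uniform in $T$,
and when the volume is infinite the $L^1$ bound requires some integrability
assumption on $D$.

3. The statement in \cite{ABL} speaks of almost everywhere convergence, while
the proof there gives strong convergence on compact sets. Passing to a
subsequence is in fact necessary. On the flat $2$-torus take $f=0$,
$f_{e,K}=0$, $\tau=h$, and $u_0=\mathbf 1_A$, with $A$ closed, nowhere dense,
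and of positive area. Then $u^h$ consists of the cell averages of $u_0$. Given
$\delta>0$, each point is interior to a polygon of diameter less than $\delta$
with more than half of its area outside $A$: attach a thin corridor to a
nearby square that misses $A$. Finitely many such polygons cover the torus,
and each is a cell of some mesh with $h\le\delta$. Listing these meshes for
$\delta=1,1/2,\dots$ gives $\liminf u^h\le1/2$ everywhere, whereas $u=1$
on~$A$.
\end{remark}

\section{Proof of convergence}\label{PC}

\subsection{Discrete maximum principle and entropy inequalities}

We look at a single time step and write $u_K=u_K^n$ and $\hu_K=u_K^{n+1}$.
Monotonicity, conservation, and the definition of $\Lambda$ give
\begin{equation}\label{incr}
f_{e,K}(u,v)=a_{e,K}(u)+\gamma\,(u-v)=a_{e,K}(v)+\gamma'\,(u-v)
\end{equation}
for some $\gamma,\gamma'\in[0,\Lambda]$ depending on $e,K,u,v$. By the
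divergence theorem,
\begin{equation}\label{gauss}
\sum_{e\in\del K}|e|\,a_{e,K}(\xi)=\int_KD(\xi,\cdot).
\end{equation}
So, by \eqref{CFL}, $\hu_K$ is a convex combination of $u_K$ and its
neighbors, minus $\tau|K|^{-1}\int_KD(u_K,\cdot)$. Therefore
\begin{equation}\label{onestep}
\|u^h(t_{n+1})\|_{L^p}\le(1+C_2\tau)\,\|u^h(t_n)\|_{L^p}+\tau\|c\|_{L^p}
\end{equation}
for $p=\infty$, and \eqref{bounds} with $p=\infty$ follows by induction.

Given a convex entropy pair $(U,F)$, set
$q_{e,K}(\xi)=|e|^{-1}\int_eg(F(\xi,\cdot),\nn_{e,K})$ and
$$
m^\pm_{e,K}(\xi)=\Lambda\xi\pm\tfrac12a_{e,K}(\xi),\qquad
U^\pm_{e,K}(\xi)=\Lambda U(\xi)\pm\tfrac12q_{e,K}(\xi).
$$
Then $0\le(m^\pm_{e,K})'\le2\Lambda$ and $dU^\pm_{e,K}=U'\,dm^\pm_{e,K}$.
Replacing $K$ by $K_e$ exchanges the signs $\pm$. By monotonicity, and by
averaging the two expressions in \eqref{incr}, we have
\begin{equation}\label{sandwich}
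m^+_{e,K}(k)-m^-_{e,K}(k)\le f_{e,K}(u,v)\le m^+_{e,K}(u)-m^-_{e,K}(v),
\qquad v\le k\le u.
\end{equation}
In the next two lemmas, $U$ need not be smooth, and it only has to be convex
on an interval containing all the states $u_K,\hu_K$.

\begin{lemma}[Entropy inequality on a face]\label{face}
There are states $w_{e,K}$ between $u_K$ and $u_{K_e}$ such that
\begin{equation}\label{defw}
m^-_{e,K}(w_{e,K})=m^+_{e,K}(u_K)-f_{e,K}(u_K,u_{K_e}).
\end{equation}
The numbers $\Delta_{e,K}:=U^-_{e,K}(w_{e,K})-U^+_{e,K}(u_K)$ satisfy
$\Delta_{e,K}+\Delta_{e,K_e}\le0$.
\end{lemma}

\begin{proof}
By symmetry assume $u:=u_K\ge v:=u_{K_e}$. Drop the indices $e,K$ and put
$\Phi=f_{e,K}(u,v)$. For $w=w_{e,K}$ and $w'=w_{e,K_e}$, equation
\eqref{defw} reads
$$
m^-(w)=m^+(u)-\Phi,\qquad m^+(w')=m^-(v)+\Phi.
$$
By \eqref{sandwich} with $k=u$ and $k=v$, and the intermediate value theorem,
there are solutions $w,w'\in[v,u]$. Now
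$$
\Delta_{e,K}+\Delta_{e,K_e}=\int_v^wU'\,dm^--\int_{w'}^uU'\,dm^+,
$$
and the two measures on the right have the same mass
$\mu=m^+(u)-m^-(v)-\Phi$. For $k\in[v,u]$, the first gives to $(k,\infty)$
the mass
$$
\max\big(m^+(u)-\Phi-m^-(k),\,0\big)\le m^+(u)-m^+(k),
$$
by \eqref{sandwich}. The second gives it the mass
$\min(\mu,\,m^+(u)-m^+(k))$, which is therefore at least as large. Since $U'$
is non-decreasing, the claim follows.
\end{proof}

\begin{lemma}[Entropy inequality in a cell]\label{cell}
Given weights $\psi_e\ge0$, put $\psi_K=p_K^{-1}\sum_{e\in\del K}|e|\psi_e$
and $z_K=\psi_KU'(\hu_K)$, and define
$$
I_{e,K}=\int_{\hu_K}^{w_{e,K}}\big(\psi_eU'-z_K\big)\,dm^-_{e,K},\qquad
G_K(\xi)=\sum_{e\in\del K}|e|\,\psi_e\,q_{e,K}(\xi)-z_K\int_KD(\xi,\cdot).
$$
Then
\begin{equation}\label{cellineq}
\frac{|K|}\tau\,\psi_K\big(U(\hu_K)-U(u_K)\big)\le
\sum_{e\in\del K}|e|\big(\psi_e\Delta_{e,K}-I_{e,K}\big)
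+\frac{G_K(u_K)+G_K(\hu_K)}2.
\end{equation}
\end{lemma}

\begin{proof}
Evaluating $I_{e,K}$ and using \eqref{defw}, we find
\begin{align*}
\psi_e\Delta_{e,K}-I_{e,K}
={}&\psi_e\big(U^-_{e,K}(\hu_K)-U^+_{e,K}(u_K)\big)\\
&+z_K\big(m^+_{e,K}(u_K)-m^-_{e,K}(\hu_K)-f_{e,K}(u_K,u_{K_e})\big).
\end{align*}
Multiply by $|e|$ and sum over $e$. By \eqref{scheme} and \eqref{gauss}, the
right-hand side of \eqref{cellineq} equals
$$
\Lambda p_K\,\psi_K\big(U(\hu_K)-U(u_K)\big)
+\Big(\frac{|K|}\tau-\Lambda p_K\Big)\psi_K\,U'(\hu_K)(\hu_K-u_K).
$$
It remains to use \eqref{CFL} and
$U'(\hu_K)(\hu_K-u_K)\ge U(\hu_K)-U(u_K)$.
\end{proof}

The $L^1$ bound is a special case. Let $c\in L^1(M)$, and take $\psi_e=1$,
$U=|\xi|$, and $F=\sgn(\xi)\big(f(\xi,\cdot)-f(0,\cdot)\big)$. Then
$I_{e,K}\ge0$. With $s=\sgn u_K$ and $\hat s=\sgn\hu_K$ we have
$$
G_K(u_K)+G_K(\hu_K)=\int_K\big((s-\hat s)D(u_K)-(s+\hat s)D(0)\big)
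\le2\int_K\big(c+C_2|u_K|\big).
$$
Since $|\Delta_{e,K}|\le4\Lambda(|u_K|+|u_{K_e}|)$, the sum
$\sum_{K,e}|e|\Delta_{e,K}$ converges absolutely when $u^h(t_n)\in L^1$. It
is non-positive by Lemma~\ref{face}. Summing \eqref{cellineq} gives
\eqref{onestep} for $p=1$, which completes the proof of \eqref{bounds}.

From now on we fix $T>0$, assume $\tau\le1$, and fix $R$ strictly larger than
the bound \eqref{bounds} for $p=\infty$ and $t=T+1$. Test functions are
supported in $\{t<T\}$, and time integrals run over $t>0$ unless stated
otherwise. We write $\hu^h(t)=u^h(t+\tau)$.

\begin{proposition}\label{approx}
Let $(U,F)$ be a smooth pair with $U''\ge\alpha>0$ on $[-R,R]$, and let
$\phi$ be a test function. Then, with $C$ independent of $h$,
\begin{multline}\label{approxineq}
\iint\Big(U(\hu^h)\,\del_t\phi
+\frac{\dive(\phi F)(u^h)+\dive(\phi F)(\hu^h)}2
-\phi\,U'(\hu^h)\,\frac{D(u^h)+D(\hu^h)}2\Big)\\
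+\int_MU(u^h(0))\,\phi(0)\ge-C\Big(\tau+\frac{h^2}\tau\Big).
\end{multline}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cell} with $\psi_e$ the mean of $\psi=\phi(t_n,\cdot)$ over
$e$. Only cells in a fixed compact set contribute, and the constants below do
not depend on $h,n,K$.

Along a unit speed geodesic, $0\le\psi(s)\le\psi(0)+s\psi'(0)+Cs^2$ for all
$s\in\RR$. This gives Glaeser's inequality $|\nabla\psi|^2\le4C\psi$, so
$\sqrt\psi$ is Lipschitz and
$$
|\psi_e-\psi_K|\le C\big(h\sqrt{\psi_e}+h^2\big).
$$
The integrand of $I_{e,K}$ is
$\psi_e\big(U'(\xi)-U'(\hu_K)\big)+(\psi_e-\psi_K)U'(\hu_K)$. At distance $s$
from $\hu_K$, the first term has the favorable sign and size at least
$\alpha\psi_es$. Hence
\begin{equation}\label{key}
-I_{e,K}\le2\Lambda\int_0^{2R}
\max\big(Ch\sqrt{\psi_e}+Ch^2-\alpha\psi_es,\,0\big)\,ds\le C'\Lambda h^2.
\end{equation}
By \eqref{CFL}, it follows that $-\sum_e|e|I_{e,K}\le C'|K|\,h^2/\tau$.

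Next, $\psi_e-\psi$ is $O(h)$ and has mean zero on $e$. So \eqref{faces}
yields, for $|\xi|\le R$,
$$
|e|\,\psi_e\,q_{e,K}(\xi)-\int_e\psi\,g(F,\nn_{e,K})
=\int_e(\psi_e-\psi)\,g(F,\nn_{e,K})=O(|e|h^2).
$$
If $\Lip(f)=0$ this term vanishes, since $F=0$. Otherwise
$p_K\le|K|/(\tau\Lip(f))$. In both cases the divergence theorem gives
$$
G_K(\xi)=\int_K\big(\dive(\psi F)(\xi)-\psi\,U'(\hu_K)D(\xi)\big)
+O\big(|K|(h+h^2/\tau)\big).
$$

Now multiply \eqref{cellineq} by $\tau$ and sum over $K$ and $n$. The terms
$\psi_e\Delta_{e,K}$ have a non-positive sum by Lemma~\ref{face}. Replacing
$\phi(t_n)$ by $\phi(t)$ on $[t_n,t_{n+1})$ in the terms $G_K$ costs
$O(\tau)$. After summation by parts in $n$, the left-hand side is
$$
-\iint U(\hu^h)\,\del_t\phi-\int_MU(u^h(0))\,\phi(0)+O(h).
$$
Since $2h\le\tau+h^2/\tau$, we obtain \eqref{approxineq}.
\end{proof}

\subsection{Kinetic functions and convergence analysis}

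Put $\chi_u=\mathbf 1_{\{\xi<u\}}$ and
$$
B=\del_t+V,\qquad V=g(f_u,\nabla\,\cdot\,)-D\,\del_\xi.
$$
The field $V$ is divergence-free on $M\times\RR$, because
$\dive f_u=\del_\xi D$. Call $\beta\in C_c^\infty(\RR)$ \emph{admissible} if
it is non-decreasing on $[-R,R]$. For the pair $U=\int_{-\infty}^\xi\beta$,
$F=\int_{-\infty}^\xi\beta f_u$, the three terms of the entropy inequality
are linear in $\chi_u$:
\begin{equation}\label{linear}
\begin{gathered}
U(u)\,\del_t\phi=\int\chi_u\,\del_t(\phi\beta)\,d\xi,\qquad
\dive(\phi F)(u)=\int\chi_u\dive(\phi\beta f_u)\,d\xi,\\
-\phi\,U'(u)D(u)=-\int\chi_u\,\del_\xi(\phi\beta D)\,d\xi.
\end{gathered}
\end{equation}
Their sum is $\int\chi_u\,B(\phi\beta)\,d\xi$. One term in
\eqref{approxineq} mixes two time levels, and the next definition makes room
for it. Let $\kappa(x)=\max_{|\xi|\le R}|\del_\xi D(\xi,x)|$.

\begin{definition}
A \emph{relaxed solution} is a measurable function
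$\rho:(0,T)\times M\times\RR\to[0,1]$, non-increasing in $\xi$, equal to $1$
for $\xi<-R$ and to $0$ for $\xi>R$, such that
\begin{equation}\label{relaxed}
\iiint\rho\,B(\phi\beta)+\iint\chi_{u_0}\,\phi(0)\beta
\ge-\|\beta\|_\infty\iint\phi\,S_\rho,\qquad
S_\rho:=2\kappa\int\rho(1-\rho)\,d\xi,
\end{equation}
for all test functions $\phi$ and all admissible $\beta$.
\end{definition}

If $\|u\|_\infty<R$, then \emph{$\chi_u$ is a relaxed solution if and only if
$u$ is an entropy solution on $[0,T)$}. Indeed, $S_{\chi_u}=0$, and on the
range of $u$ and $u_0$ the admissible $\beta$ produce exactly the smooth
convex pairs, up to terms independent of $\xi$ that do not affect
\eqref{ENT}.

\begin{lemma}\label{limit}
Every weak-$*$ limit point $\rho$ of $\chi_{u^h}$ is a relaxed solution.
\end{lemma}

\begin{proof}
Only \eqref{relaxed} needs a proof. Along the subsequence, $\chi_{\hu^h}$
also tends to $\rho$, since $\tau\to0$. For $\chi\in\{0,1\}$ we have
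$|\chi-\rho|=\chi(1-\rho)+(1-\chi)\rho$. Thus
\begin{equation}\label{variance}
\int|\chi_{u^h}-\rho|\,d\xi\ \overset{*}{\rightharpoonup}\
2\int\rho(1-\rho)\,d\xi,
\end{equation}
and likewise for $\hu^h$.

Suppose first that $\beta'>0$ on $[-R,R]$. Replace $D(u^h)$ by $D(\hu^h)$ in
\eqref{approxineq}. This changes the left-hand side by at most
$$
\tfrac12\|\beta\|_\infty\iint\phi\,\kappa\,|\hu^h-u^h|
=\tfrac12\|\beta\|_\infty\iiint\phi\,\kappa\,|\chi_{\hu^h}-\chi_{u^h}|.
$$
By \eqref{variance} and the triangle inequality, the upper limit of this
quantity is at most $\|\beta\|_\infty\iint\phi S_\rho$. After the
replacement, all space-time terms pass to the limit by \eqref{linear}. Also
$u^h(0)\to u_0$ in $L^1$, because cell averaging is an $L^1$ contraction and
converges on $C_c(M)$. In view of \eqref{steps}, we get \eqref{relaxed}. For
a general admissible $\beta$, apply this to $\beta+\alpha\beta_0$, where
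$\beta_0'>0$ on $[-R,R]$, and let $\alpha\downarrow0$.
\end{proof}

\begin{lemma}\label{unique}
Any two relaxed solutions $\rho,\sigma$ satisfy $\rho(1-\sigma)=0$ almost
everywhere.
\end{lemma}

\begin{proof}
Set $W=\int\rho(1-\sigma)\,d\xi$ and $Y=\int\rho(1-\sigma)f_u\,d\xi$, so that
$|Y|_g\le\Lip(f)\,W$. We first show that, for every test function,
\begin{equation}\label{kato}
\iint\Big(W\,\del_t\phi+g(Y,\nabla\phi)+(S_\rho+S_\sigma)\,\phi\Big)\ge0.
\end{equation}
By a partition of unity we may work in a chart. Replacing $x^1$ by
$\int\sqrt{\det g}\,dx^1$, we may also assume that the volume element is
$dx$. For $t<0$, set $\rho=\sigma=\chi_{u_0}$, $S_\rho=S_\sigma=0$, and
$B=\del_t$. Then \eqref{relaxed} says that the distribution $B\rho$, which
vanishes for $|\xi|>R$, satisfies
$$
\langle B\rho,\phi\beta\rangle\le\|\beta\|_\infty\iint\phi\,S_\rho.
$$

Let a tilde denote convolution with a product of standard mollifiers, of
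width $\delta$ in $t$ and of width $\eps<1$ in each of the variables
$y=(x,\xi)$. Let $b(\xi)$ be smooth and non-decreasing with $|b|\le1$. Take
for $\phi$ the mollifier centered at $(t,x)$, and for $\beta$ the
mollification of $b$, cut off outside $[-R-1,R+1]$. We obtain the pointwise
inequality
$$
\int b(\xi)\,\widetilde{B\rho}\,(t,x,\xi)\,d\xi\le\widetilde{S_\rho}(t,x).
$$
At each $(t,x)$, use it with $b=1-\tilde\sigma(t,x,\cdot)$, and use its
analogue for $\sigma$ with $b=-\tilde\rho(t,x,\cdot)$. The product rule gives
\begin{equation}\label{product}
\int B\big(\tilde\rho(1-\tilde\sigma)\big)\,d\xi
\le\widetilde{S_\rho}+\widetilde{S_\sigma}
+\int\big(|r_\rho|+|r_\sigma|\big)\,d\xi,\qquad
r_\rho:=B\tilde\rho-\widetilde{B\rho}.
\end{equation}

The commutator $r_\rho$ vanishes for $|\xi|>R+1$ and is handled by
Friedrichs' argument (cf.\ \cite[Lemma II.1]{DL}). Let $\omega_\eps$ be the
mollifier in $y$. The derivative $\del_t$ commutes with convolution, and $V$
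is divergence-free. So, as $\delta\to0$, $r_\rho$ tends in $L^1_\loc$ to
$$
\mathbf 1_{\{t>0\}}\int\big(\rho(t,y')-\rho(t,y)\big)\,
\big(V(y)-V(y')\big)\cdot\nabla\omega_\eps(y-y')\,dy'.
$$
Locally, this is bounded by a constant times the mean of
$|\rho(t,y')-\rho(t,y)|$ over $|y'-y|\le C\eps$. It therefore tends to $0$ in
$L^1_\loc$ as $\eps\to0$. The same holds for $r_\sigma$. Multiply
\eqref{product} by $\phi$, integrate by parts over $t\in\RR$, and let
$\delta\to0$ and then $\eps\to0$. Since $\rho(1-\sigma)=0$ for $t<0$, this
proves \eqref{kato}.

By approximation, \eqref{kato} extends to Lipschitz test functions. Given
$x_0\in M$, $r>0$, $T'<T$, and $N\ge0$, choose
$$
\phi=e^{-Nt}\max(T'-t,0)\,\zeta,\qquad
\zeta=\max\big(r-d_g(x,x_0)-\Lip(f)\,t,\,0\big).
$$
Its support in $t\ge0$ is compact because $M$ is complete, and
$W\del_t\zeta+g(Y,\nabla\zeta)\le0$. If $S_\rho+S_\sigma\le NW$ on this
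support, then \eqref{kato} gives
$$
\int_0^{T'}\!\!\int_Me^{-Nt}\,W\zeta\le0.
$$
When $\sigma=\rho$ we have $S_\rho+S_\sigma=4\kappa W$, so the condition
holds for large $N$. Since $x_0,r,T'$ are arbitrary, $\rho(1-\rho)=0$. Hence
$S_\rho=0$ for every relaxed solution. For general $\rho,\sigma$ the
condition now holds with $N=0$, and $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The bounds \eqref{bounds} have already been established. The family
$\chi_{u^h}$ is bounded, so it has weak-$*$ limit points, and these are
relaxed solutions by Lemma~\ref{limit}. By Lemma~\ref{unique}, any two
relaxed solutions satisfy $\rho(1-\sigma)=\sigma(1-\rho)=0$, and so they
coincide. Thus the whole family converges to a single $\rho$, and
$\rho(1-\rho)=0$. Being non-increasing in $\xi$, $\rho$ equals $\chi_u$ for
some function $u$. Then \eqref{variance} reads
$|u^h-u|\overset{*}{\rightharpoonup}0$, that is, $u^h\to u$ in
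$L^1_\loc([0,T]\times M)$. The limit inherits the bounds \eqref{bounds}, and
it is an entropy solution on $[0,T)$ because $\chi_u$ is a relaxed solution.

If $v$ is another entropy solution, take $R$ also larger than its bound on
$(0,T)\times M$. Then $\chi_v$ is a relaxed solution, and $v=u$. Since $T$ is
arbitrary, the proof is complete.
\end{proof}

\begin{remark}
We never used that the scheme preserves order, and \eqref{CFL} does not imply
that it does. For example, take $f=0$ and $f_{e,K}(u,v)=H(u-v)$, where $H$ is
odd and non-decreasing, $|H(s)|\le\Lambda|s|$, and $H'$ is large somewhere.
The proof thus applies under the CFL condition exactly as it is written in
\cite{ABL}, and also allows equality in it.
\end{remark}

\end{document}
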